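\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcomm{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Tight trees and stable sets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an $r$-uniform tight tree with at least two edges, where $r\ge 3$. The Ramsey number $R(T,n)$ of $T$ against the complete $r$-uniform hypergraph on $n$ vertices lies between constant multiples of $n^{r-1}/\log n$ and $n^{r-1}$. We determine exactly when the upper bound has the right order.

First, we prove that $R(T,n)=\Theta(n^{r-1})$ if no vertex belongs to every edge of $T$. This was known for $r=3,4$, and was open for larger $r$, even for tight paths.

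Second, we prove that $R(T,n)=o(n^{r-1})$ if some vertex does belong to every edge. This seems to be new even for the $3$-uniform tight path with three edges.
\end{abstract}

\section{Introduction}

An {\em $r$-graph} $H$ consists of a finite set $V(H)$ of vertices and a set $E(H)$ of $r$-subsets of $V(H)$, its edges. We write $|H|$ for $|V(H)|$, and $H[W]$ for the $r$-graph induced on $W\subseteq V(H)$. A set of vertices is {\em stable} if it includes no edge, and $\alpha(H)$ is the maximum size of such a set. We say $H$ is {\em $T$-free} if it has no subhypergraph, induced or not, isomorphic to $T$. The Ramsey number $R(T,n)$ of an $r$-graph $T$ is the least $N$ such that every $T$-free $r$-graph on $N$ vertices has a stable set of size $n$.

If $T$ is a tree with $k$ edges then $R(T,n)=k(n-1)+1$, by a theorem of Chv\'atal~\cite{chvatal}. What is the corresponding result for hypergraphs? A {\em tight $r$-tree} is an $r$-graph without isolated vertices whose edges can be numbered $e_1,\ldots,e_k$, where $k\ge1$, so that for $2\le i\le k$:
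\begin{itemize}
\item exactly one vertex of $e_i$ is not in $e_1\cup\cdots\cup e_{i-1}$; and
\item one of $e_1,\ldots,e_{i-1}$ contains the other $r-1$ vertices of $e_i$.
\end{itemize}
The simplest example is the {\em tight path}, with edges $\{i,\ldots,i+r-1\}$ for $1\le i\le k$. The problem of finding the order of $R(T,n)$ for tight trees goes back to Bohman, Frieze and Mubayi~\cite{bfm}, and the known general bounds differ by a logarithm:

\begin{thm}\label{known}
Let $r\ge3$, and let $T$ be a tight $r$-tree with at least two edges. Then
$$\Omega(n^{r-1}/\log n)\le R(T,n)\le O(n^{r-1}).$$
\end{thm}
(The lower bound comes from partial Steiner systems~\cite{phelps,sinajova}. We recall the proof of the upper bound in Section~3.)

Both extremes occur. A tight tree is {\em trivial} if some vertex belongs to all its edges, and {\em nontrivial} otherwise. The following are known:
\begin{itemize}
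\item the lower bound is sharp if all edges of $T$ have $r-1$ vertices in common (Phelps and R\"odl~\cite{phelps}; Duke, Lefmann and R\"odl~\cite{dlr}; Kostochka, Mubayi and Verstra\"ete~\cite{kmv});
\item the upper bound is sharp for $3$-uniform tight paths with at least four edges (Cooper and Mubayi~\cite{cooper});
\item the upper bound is sharp for all nontrivial tight $r$-trees when $r=3,4$ (Nie~\cite{nie}, using the construction of~\cite{cooper} for $r=3$ and a new one for $r=4$).
\end{itemize}
Nie's paper leaves open whether the last statement holds for $r\ge5$. Our first result says that it does:

\begin{thm}\label{main1}
If $r\ge3$ and $T$ is a nontrivial tight $r$-tree, then $R(T,n)=\Theta(n^{r-1})$.
\end{thm}

Our second result is the converse:

\begin{thm}\label{main2}
If $r\ge3$ and $T$ is a trivial tight $r$-tree, then $R(T,n)=o(n^{r-1})$.
\end{thm}

Thus, for instance, the $r$-uniform tight path with $k$ edges has Ramsey number of order $n^{r-1}$ if and only if $k>r$. As far as we know, \ref{main2} is new even for the $3$-uniform tight path with three edges, the case left open in~\cite{cooper}. It does not give the exact order of $R(T,n)$ for trivial trees, and we have not been able to find that.

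Each theorem follows from a statement in which no tree appears. Say an $r$-graph is {\em centred} if we can choose a vertex of each edge, its {\em centre}, in such a way that every two edges sharing $r-1$ vertices have the same centre. All edges of a tight tree in such an $r$-graph have the same centre, and so the tree is trivial. Hence \ref{main1} follows from \ref{known} and the next result:

\begin{thm}\label{centred}
For every $r\ge3$ there exists $C>0$ such that, for every $N\ge1$, there is a centred $r$-graph $H$ with $|H|=N$ and $\alpha(H)\le CN^{1/(r-1)}$.
\end{thm}

In a centred $r$-graph, each edge has one vertex that can be recovered from the other $r-1$. We will show that two such vertices are too many. For $b\ge1$, say an $r$-graph $H$ is {\em $b$-determined} if each $(r-1)$-subset $X$ of $V(H)$ can be assigned a set $\phi(X)$ of at most $b$ vertices, such that every edge $e$ contains at least two vertices $y$ with $y\in\phi(e\setminus\{y\})$. Excluding a trivial tight tree makes an $r$-graph $b$-determined for some constant $b$ (see \ref{ends}), and so \ref{main2} is a consequence of:

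\begin{thm}\label{determined}
For all $r\ge3$ and $b,C\ge1$, every $b$-determined $r$-graph $H$ with $|H|$ sufficiently large satisfies $\alpha(H)\ge C|H|^{1/(r-1)}$.
\end{thm}

We prove \ref{centred} in Section~2 and \ref{determined} in Section~3. Section~4 gives a consequence for colouring. Throughout, $d:=r-1$.

\section{Trees with no common vertex}

In this section we prove \ref{centred}. The starting point is the construction of Cooper and Mubayi~\cite{cooper} for $r=3$. Its vertex set is $\{1,\ldots,m\}^2$, and its edges are the sets
$$\{(a,b),(a',b),(a,b')\}\quad\text{with } a<a' \text{ and } b<b'.$$
Every two vertices of this edge have coordinatewise minimum $(a,b)$, so the $3$-graph is centred. Each member of a stable set is the last member of that set in its row or in its column, so stable sets have size at most $2m$.

For larger $r$ it is natural to use a $d$-dimensional grid, and to look for edges consisting of a centre and $d$ ``leaves'', where each leaf shares a different coordinate with the centre. Such configurations are easy to find in every large enough set. The difficulty is that an unlabelled set of leaves does not tell us which coordinate to read from which leaf. We get round this as follows:
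\begin{itemize}
\item We use a large constant number $p$ of coordinates, any $d$ of which determine the vertex. This gives us many choices of leaves for each centre.
\item Our vertices are long words, and we choose leaves that first differ from the centre at different positions. Then any $d$ vertices of the edge reveal all but one of these first differences.
\item A first difference is compatible with fewer than $d$ coordinates. We fix a random rule for guessing among them, and keep only the edges for which every guess is right.
\end{itemize}
Our alphabet is a Reed--Solomon code~\cite{reed}, and comparing words by their first difference is familiar from the stepping-up construction~\cite{ehr}.

We begin with the guessing rule. Let $d\ge3$, let $p>d$ be prime, and let $\F$ be the field with $p$ elements. Let $\Sigma$ be the set of polynomials over $\F$ of degree less than $d$; we call its members {\em letters}. Thus $|\Sigma|=p^d$, and distinct letters agree at fewer than $d$ points of $\F$.

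A {\em split} is an unordered pair $\{a,b\}$ of distinct letters that agree at some point. A {\em reading} of this split is a pair $(c,j)$, where $c\in\{a,b\}$ and $j\in\F$ and $a(j)=b(j)$. Every split has a reading, and has fewer than $2d$ of them. A {\em rule} is a function $\rho$ that assigns a reading $\rho(Q,\sigma)$ of $\sigma$ to each pair $(Q,\sigma)$ such that $Q$ is a set of $d-1$ splits and $\sigma\in Q$.

For $J\subseteq\F$, a {\em pattern on $J$} is a family $((a_j,b_j):j\in J)$ of ordered pairs of letters, such that $a_j\ne b_j$ and $a_j(j)=b_j(j)$ for each $j\in J$. We write $\sigma_j$ for the split $\{a_j,b_j\}$. The pattern is {\em $\rho$-legible} if:
\begin{itemize}
\item $|J|=d$, and the members of $J$ sum to zero;
\item the splits $\sigma_j$ $(j\in J)$ are all different; and
\item $\rho(Q_i,\sigma_j)=(a_j,j)$ for all distinct $i,j\in J$, where $Q_i=\{\sigma_h:h\in J\setminus\{i\}\}$.
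\end{itemize}

\begin{thm}\label{rule}
Let $d\ge3$. For every sufficiently large prime $p$, there is a rule $\rho$ such that every pattern on $\F$ has a $\rho$-legible restriction to some subset of $\F$.
\end{thm}
\Proof
Choose the values $\rho(Q,\sigma)$ independently, each uniformly among the readings of $\sigma$. Fix a pattern on $\F$, and say $i,j\in\F$ are {\em equivalent} if $\sigma_i=\sigma_j$. Every element equivalent to $j$ is a root of $a_j-b_j$, so each equivalence class has size less than $d$.

Let $\mathcal J$ be a maximal set of $d$-subsets of $\F$, such that each member has sum zero and meets $d$ different classes, and for every two members, at most one class meets them both.

\claim{1}{If $p\ge2d^3$ then $|\mathcal J|\ge p^2/(2d^6)$.}
There are $p^{d-1}$ sequences in $\F^d$ with sum zero; and since $d\ge3$, exactly $p^{d-3}$ of them take prescribed values in two prescribed places. Hence at most $d^2\cdot pd\cdot p^{d-3}$ of them have two equivalent terms. By the maximality of $\mathcal J$, each of the others has two terms in the union of the classes met by some one member of $\mathcal J$. Each such union has size at most $d^2$, and so
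$$p^{d-1}\le d^3p^{d-2}+|\mathcal J|\cdot d^2\cdot d^4\cdot p^{d-3}.$$
This proves (1).

\bigskip
For $J\in\mathcal J$, the restriction of the pattern to $J$ is $\rho$-legible if $\rho$ takes prescribed values at $d(d-1)$ different arguments. Each prescribed value is a reading of the appropriate split, so this has probability at least $\theta:=(2d)^{-d^2}$. Each set $Q_i$ contains $d-1\ge2$ splits, and therefore different members of $\mathcal J$ involve disjoint sets of arguments of $\rho$. Consequently these events are independent, and the probability that none occurs is at most $\exp(-\theta p^2/(2d^6))$.

There are at most $p^{2dp}$ patterns on $\F$, and $p^{2dp}\exp(-\theta p^2/(2d^6))<1$ when $p$ is large. This proves \ref{rule}.~\bbox

If $u,v\in\Sigma^\ell$ are distinct words, let $\delta(u,v)$ be the least $t$ such that $u_t\ne v_t$. For $v\in W\subseteq\Sigma^\ell$, the numbers $\delta(u,v)$ with $u\in W\setminus\{v\}$ are the {\em branch positions of $v$ in $W$}. We need to know that most words have many of them.

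\begin{thm}\label{branch}
Let $W\subseteq\Sigma^\ell$, and let $h\ge0$ be an integer. At most $|\Sigma|^h$ members of $W$ have at most $h$ branch positions in $W$.
\end{thm}
\Proof
We use induction on $h$. We may assume that $|W|\ge2$; then every member has a branch position, and so we may assume that $h\ge1$. Let $t$ be the first position at which the members of $W$ do not all agree, and partition $W$ into at most $|\Sigma|$ parts according to the letter in position $t$. For each $v\in W$, the number $t$ is a branch position of $v$ in $W$, and is not a branch position of $v$ in its part. The result follows by applying the inductive hypothesis to each part.~\bbox

Now we can prove \ref{centred}, in the following form:

\begin{thm}\label{centredagain}
For every $d\ge2$ there exists $C>0$ such that, for every $N\ge1$, there is a centred $(d+1)$-graph $H$ with $|H|=N$ and $\alpha(H)\le CN^{1/d}$.
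\end{thm}
\Proof
Induced subhypergraphs of centred hypergraphs are centred. So for $d=2$ we may take any $N$ vertices of the Cooper--Mubayi construction with $m=\lceil N^{1/2}\rceil$. We assume henceforth that $d\ge3$, and choose $p,\rho$ as in \ref{rule}.

Let $\ell\ge1$ be minimum with $p^{d\ell}\ge N$; thus $p^\ell\le pN^{1/d}$. For $v\in\Sigma^\ell$ and $j\in\F$, define
$$v(j)=(v_1(j),\ldots,v_\ell(j))\in\F^\ell.$$
The word $v$ is determined by the vectors $v(j)$ for any $d$ different values of $j$.

A {\em star} consists of a word $v\in\Sigma^\ell$, called its centre, a set $J\subseteq\F$, and words $u^j\in\Sigma^\ell\setminus\{v\}$ for $j\in J$, such that:
\begin{itemize}
\item $u^j(j)=v(j)$ for each $j\in J$;
\item the numbers $t_j:=\delta(u^j,v)$ $(j\in J)$ are all different; and
\item the pattern $((a_j,b_j):j\in J)$ is $\rho$-legible, where $a_j,b_j$ are the letters of $v,u^j$ respectively in position $t_j$.
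\end{itemize}
(This is indeed a pattern, by the first bullet.) By the second and third bullets, the {\em vertex set} $\{v\}\cup\{u^j:j\in J\}$ of the star has size $d+1$. Let $G$ be the $(d+1)$-graph on $\Sigma^\ell$ whose edges are the vertex sets of stars.

\claim{1}{If $X$ is a set of $d$ vertices of a star, then $X$ determines the centre of the star. Consequently $G$ is centred.}
We use the notation above. If $v\in X$, choose $i\in J$ with $u^i\notin X$, and let $z=v$. If $v\notin X$, choose $i\in J$ with $t_i$ maximum, and let $z=u^i$. In both cases,
$$X=\{z\}\cup\{u^j:j\in J\setminus\{i\}\},$$
and $z(i)=v(i)$, and $z$ agrees with $v$ in positions $1,\ldots,t_j$ for every $j\in J\setminus\{i\}$.

For distinct $x,y\in X$, let $\sigma(x,y)$ be the unordered pair of their letters in position $\delta(x,y)$. After exchanging $x,y$ if necessary, we have $x=u^j$ for some $j\in J\setminus\{i\}$, and either $y=z$ or $y=u^h$ with $t_h>t_j$. Hence $y$ agrees with $v$ in positions $1,\ldots,t_j$. It follows that $\delta(x,y)=t_j$, and that the letters of $x,y$ in this position are $b_j,a_j$ respectively. In particular $\sigma(x,y)=\sigma_j$.

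So we can find $v$ by the following procedure, which uses nothing but $X$ and $\rho$. First form the set $Q$ of all the pairs $\sigma(x,y)$; we have just seen that $Q=Q_i$. Next, for each $\sigma\in Q$, look up $\rho(Q,\sigma)$. By legibility, this equals $(a_j,j)$, where $j$ is the unique member of $J\setminus\{i\}$ with $\sigma_j=\sigma$. Take any $x,y\in X$ with $\sigma(x,y)=\sigma$; then $u^j$ is whichever of $x,y$ does not have the letter $a_j$ in position $\delta(x,y)$.

We now know the set $J\setminus\{i\}$, and the word $u^j$ for each $j$ in it. The remaining member of $X$ is $z$, and we know $i$ because $J$ has sum zero. Thus we know $v(i)=z(i)$, and $v(j)=u^j(j)$ for all $j\in J\setminus\{i\}$; and these determine $v$. This proves (1).

\claim{2}{$\alpha(G)\le p^{dp+\ell}$.}
Let $S\subseteq\Sigma^\ell$ with $|S|>p^{dp+\ell}$. For $j\in\F$, partition $S$ into at most $p^\ell$ parts according to the value of $v(j)$, and say $v\in S$ is {\em $j$-poor} if it has at most $p-1$ branch positions in its part. By \ref{branch}, at most $p^\ell p^{d(p-1)}$ members of $S$ are $j$-poor. Since $p\cdot p^\ell p^{d(p-1)}<|S|$, some $v\in S$ is not $j$-poor for any $j\in\F$.

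Hence we can choose, one by one, words $u^j\in S\setminus\{v\}$ for $j\in\F$, such that $u^j(j)=v(j)$ for each $j$, and the $p$ numbers $t_j=\delta(u^j,v)$ are all different. Let $a_j,b_j$ be the letters of $v,u^j$ in position $t_j$. These form a pattern on $\F$, and by the choice of $\rho$, its restriction to some set $J$ is $\rho$-legible. Then $\{v\}\cup\{u^j:j\in J\}$ is an edge of $G$, and so $S$ is not stable. This proves (2).

\bigskip
By (1) and (2), the subhypergraph of $G$ induced on any $N$ vertices satisfies the theorem, with $C=p^{dp+1}$. This proves \ref{centredagain}.~\bbox

\section{Trees with a common vertex}

Next we turn to \ref{main2}. We start with a standard lemma.

\begin{thm}\label{peel}
Let $r\ge2$, let $T$ be a tight $r$-tree with $k$ edges, and let $H$ be a $T$-free $r$-graph. Then each edge of $H$ can be assigned to one of its $(r-1)$-subsets, in such a way that every set receives fewer than $k$ edges.
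\end{thm}
\Proof
We use induction on $|E(H)|$, and may assume that $H$ has an edge. If some $(r-1)$-set lies in at least one and fewer than $k$ edges, we assign those edges to it, delete them, and apply the inductive hypothesis. Otherwise we can embed the edges $e_1,\ldots,e_k$ of $T$ in turn. Indeed, when we come to $e_i$ with $i\ge2$, the images of its $r-1$ old vertices lie in an edge, and hence in at least $k$ edges; and only $i-1<k$ other vertices have been used. This is impossible, since $H$ is $T$-free.~\bbox

In particular, if $|H|=N$ then $H$ has at most $kN^d$ edges. Keep each vertex with probability $(2kN^{d-1})^{-1/d}$, and then delete a vertex from each edge that survives. Taking expectations gives $\alpha(H)\ge\frac12(N/(2k))^{1/d}$, which is the upper bound of \ref{known}. For trivial trees we can say more:

\begin{thm}\label{ends}
Let $r\ge3$, and let $T$ be a trivial tight $r$-tree with $k$ edges. Then every $T$-free $r$-graph $H$ is $rk$-determined.
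\end{thm}
\Proof
Removing one common vertex from all edges of $T$ gives a tight $(r-1)$-tree $T'$. For each $z\in V(H)$, the $(r-1)$-graph with edges $e\setminus\{z\}$ $(z\in e\in E(H))$ is $T'$-free. By \ref{peel}, we can therefore assign each edge $e$ containing $z$ to an $(r-1)$-set $X_z(e)$ with $z\in X_z(e)\subseteq e$, such that for fixed $z$, every set receives fewer than $k$ edges.

For each $(r-1)$-set $X$, let $\phi(X)$ be the set of vertices $y$ such that $X\cup\{y\}$ is an edge and $X_z(X\cup\{y\})=X$ for some $z\in X$. Then $|\phi(X)|\le rk$. Given an edge $e$, choose $z\in e$; let $y$ be the vertex of $e$ not in $X_z(e)$, and let $y'$ be the vertex of $e$ not in $X_y(e)$. Then $y\ne y'$, and $y\in\phi(e\setminus\{y\})$, and $y'\in\phi(e\setminus\{y'\})$. This proves \ref{ends}.~\bbox

For the rest of this section, $H$ is a $b$-determined $r$-graph with $r\ge3$, and $\phi$ is as in the definition. We write $N=|H|$ and $\nu=N^{1/d}$. Note that $|E(H)|\le bN^d$. For each edge $e$ we fix two vertices $y\in e$ with $y\in\phi(e\setminus\{y\})$, and call them the {\em ends} of $e$. The other vertices of $e$ are its {\em inner} vertices; there is at least one.

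The usual way to find a stable set much larger than $\nu$ is to take a random sample with few short cycles and apply the semi-random method~\cite{akpss,dlr}. That does not work directly here, because many edges may have the same two ends, even in the sample. We proceed in two steps:
\begin{itemize}
\item We use sampling to remove the short cycles that pass through an edge and avoid one of its ends.
\item We select a stable set in stages. A vertex is selected only if the inner vertices of the edges that threaten it all happen to be discarded at that stage. This is unlikely, and to compensate, each stage draws on a pool much larger than all later pools together. The first step ensures that the vertices of any one edge are selected independently.
\end{itemize}

Two distinct vertices of an $r$-graph are {\em adjacent} if some edge contains both, and distances refer to this adjacency. A set $W\subseteq V(H)$ is {\em clean} if, for every edge $e\subseteq W$ and each end $y$ of $e$, no two distinct vertices of $e\setminus\{y\}$ have distance at most two in $H[W\setminus\{y\}]$.

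\begin{thm}\label{clean}
Fix $r,b$ and $L>0$, and let $N$ be large. Let $U$ be a random subset of $V(H)$, containing each vertex independently with probability $\pi=L\nu/N$. Then we can choose a clean subset $W\subseteq U$, depending only on $U$, such that $\E|U\setminus W|=O(\nu^{3/4})$. The implied constant depends only on $r,b,L$.
\end{thm}
\Proof
Let $D=\nu^{1/4}$. For $A\subseteq V(H)$, let $A^-$ be the set of vertices in $A$ that belong to at most $D$ edges of $H[A]$. Say a $d$-subset of $A$ is {\em crowded in $A$} if two of its members belong to $A^-$ and have distance at most two in $H[A^-]$. Each vertex of $H[A^-]$ is adjacent to at most $dD$ others, so at most $2d^2D^2|A|^{d-1}$ sets are crowded in $A$.

For $y\in V(H)$, let $B_y$ be the event that $y\in\phi(X)$ for some $X$ that is crowded in $U\setminus\{y\}$. Let $W$ be the set of all $y\in U^-$ such that $B_y$ does not occur. Suppose that $W$ is not clean, and let $e,y$ witness this. Since $W\setminus\{y\}\subseteq(U\setminus\{y\})^-$, the set $e\setminus\{y\}$ is crowded in $U\setminus\{y\}$. Thus $B_y$ occurs, a contradiction. So $W$ is clean.

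The expected number of edges of $H[U]$ is at most $bN^d\pi^r=bL^r\nu$, and hence
$$\E|U\setminus U^-|\le rbL^r\nu/D=O(\nu^{3/4}).$$
The event $B_y$ is independent of whether $y\in U$, and $\pi\le1/2$ since $N$ is large. Therefore
$$\sum_y\P(y\in U\text{ and }B_y)\le2\pi\sum_y\P(y\notin U\text{ and }B_y).$$
If $y\notin U$ and $B_y$ occurs, then $y\in\phi(X)$ for some $X$ that is crowded in $U$. So the right side is at most
$$2\pi\cdot b\cdot2d^2D^2\,\E\left(|U|^{d-1}\right)=O(\pi D^2\nu^{d-1})=O(D^2),$$
because $|U|$ is binomial with mean $L\nu\ge1$, and $\pi\nu^{d-1}=L$. Since $D^2=\nu^{1/2}$, this proves \ref{clean}.~\bbox

We only use cleanness through the next lemma. This is where it matters that edges have two ends.

\begin{thm}\label{triangle}
Let $W$ be clean, and let $e,e'\subseteq W$ be edges. Let $x$ be an end of $e$ that is not in $e'$, and let $x'$ be an end of $e'$ that is not in $e$. If $x,x'$ are adjacent in $H[W]$, then no vertex is an inner vertex of both $e$ and $e'$.
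\end{thm}
\Proof
First we observe:

\claim{1}{If two edges $g,g'\subseteq W$ share at least two vertices, then $g'$ contains both ends of $g$.}
If some end $y$ of $g$ is not in $g'$, then two vertices of $g\setminus\{y\}$ are adjacent in $H[W\setminus\{y\}]$, which is impossible since $W$ is clean. This proves (1).

\bigskip
Suppose that $u$ is an inner vertex of both $e$ and $e'$. Since $x\notin e'$, it follows from (1) that $e\cap e'=\{u\}$. Let $f\subseteq W$ be an edge containing $x,x'$, and let $w$ be the end of $e$ different from $x$; so $w\notin e'$. If $w\notin f$, then the edges $f,e'$ show that $x,u$ have distance at most two in $H[W\setminus\{w\}]$, a contradiction. Thus $x,w\in f$, and so by (1), both ends of $f$ belong to $e$. By symmetry they both belong to $e'$, contradicting that $|e\cap e'|=1$. This proves \ref{triangle}.~\bbox

Now we prove \ref{determined}, which in our current notation says:

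\begin{thm}\label{determinedagain}
Fix $r\ge3$ and $b,C\ge1$. If $N$ is sufficiently large, then $\alpha(H)\ge C\nu$.
\end{thm}
\Proof
Let $s=4C+4$, and $m=\lceil br^2s^r\rceil$, and $\eta=1/(2m)$. For $j=m,m-1,\ldots,1$ in turn, define
$$M_j=s+\sum_{j<i\le m}L_i,\qquad K_j=8br^2M_j^d,\qquad q_j=\eta^{K_j},\qquad L_j=\frac{s}{mq_j}.$$
None of these depends on $N$. Let $\pi_j=L_j\nu/N$; then $\pi_jq_j=s\nu/(mN)$ for each $j$, and $\pi_1+\cdots+\pi_m\le1$ for large $N$.

Choose disjoint random sets $U_1,\ldots,U_m$ by putting each vertex into $U_j$ with probability $\pi_j$, and into none of them with the remaining probability, independently for different vertices. Let $U$ be their union, and let $W\subseteq U$ be the clean set given by \ref{clean}, with $L=L_1+\cdots+L_m$. We call the sets $W_j=U_j\cap W$ the {\em pools}.

Given the pools, we choose sets $Y_j\subseteq W_j$ in stages $j=1,\ldots,m$. Suppose that $Y_1,\ldots,Y_{j-1}$ have been chosen. For $x\in W_j$, a {\em threat at $x$} is an edge $e\subseteq W$ such that:
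\begin{itemize}
\item $x$ is an end of $e$, and $e\cap W_j=\{x\}$; and
\item $e\cap W_i\subseteq Y_i$ for $1\le i<j$.
\end{itemize}
Let $I(x)$ be the set of all inner vertices of threats at $x$, and say $x$ is {\em overloaded} if $|I(x)|>K_j$. Stage $j$ consists of the following two steps, using fresh randomness:
\begin{itemize}
\item {\em mark} each vertex of $W$ independently with probability $\eta$; and then
\item for each $x\in W_j$ that is not overloaded, if every vertex of $I(x)$ was marked at this stage, put $x$ into $Y_j$ with probability $\eta^{K_j-|I(x)|}$, independently for different $x$.
\end{itemize}
Thus, conditional on the pools and the earlier stages, each $x\in W_j$ that is not overloaded belongs to $Y_j$ with probability exactly $q_j$. A vertex may be marked at several stages, and marks have no effect on later stages. Let $Y=Y_1\cup\cdots\cup Y_m$, and let $S$ be the set of vertices in $Y$ that are not marked at any stage.

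\claim{1}{Condition on the pools. If $f\subseteq W$ is an edge and $Z\subseteq f$, then $Z\subseteq Y$ with probability at most $\prod_{j=1}^m q_j^{|Z\cap W_j|}$.}
Condition also on the stages before stage $j$, and let $x,x'\in Z\cap W_j$ be distinct. No threat at $x$ contains $x'$, and vice versa; so $I(x)\cap I(x')=\emptyset$, by \ref{triangle}. Hence the events $x\in Y_j$ $(x\in Z\cap W_j)$ are independent, and each has probability at most $q_j$. Multiplying over $j$, this proves (1).

\claim{2}{The expected number of overloaded vertices in $W_j$ is at most $L_j\nu/8$.}
Let $e\in E(H)$ and $x\in e$. Apply (1) with $Z=e\cap(W_1\cup\cdots\cup W_{j-1})$, and sum over the ways of distributing $e\setminus\{x\}$ among the sets $U_i$ $(i\ne j)$. We deduce that the probability that $x\in W_j$ and $e$ is a threat at $x$ is at most
$$\pi_j\Big(\sum_{i<j}\pi_iq_i+\sum_{i>j}\pi_i\Big)^d\le\frac{L_j\nu}{N}\Big(\frac{M_j\nu}{N}\Big)^d.$$
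There are at most $rbN^d$ pairs $(e,x)$, and $\nu^d=N$. So the expected number of threats at vertices of $W_j$ is at most $rbL_jM_j^d\nu$. Each has fewer than $r$ inner vertices, and hence the expected number of overloaded vertices in $W_j$ is at most $r^2bL_jM_j^d\nu/K_j=L_j\nu/8$. This proves (2).

\claim{3}{$\E|S|\ge3s\nu/8-O(\nu^{3/4})$.}
Condition on the pools, let $x\in W_j$, and let $\beta_x$ be the probability that $x$ is overloaded. With probability at least $(1-\eta)^{j-1}-\beta_x$, the vertex $x$ is not overloaded and is not marked before stage $j$. This event is determined by the stages before stage $j$. Given that it occurs, $x\in S$ with probability $q_j(1-\eta)^{m-j+1}$, since $x\notin I(x)$. Because $(1-\eta)^m\ge1/2$, it follows that $x\in S$ with probability at least $q_j(1/2-\beta_x)$.

Now sum over $x$ and average over the pools. By (2),
$$\E|S|\ge\sum_{j=1}^mq_j\Big(\frac{\E|W_j|}{2}-\frac{L_j\nu}{8}\Big)\ge\sum_{j=1}^m\frac{3q_jL_j\nu}{8}-\E|U\setminus W|,$$
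since $\E|U_j|=L_j\nu$. As $q_jL_j=s/m$, this and \ref{clean} prove (3).

\claim{4}{The expected number of edges included in $S$ is at most $\nu$.}
Let $e\subseteq S$ be an edge, and let $x\in W_j$ be one of its ends. If $e\cap W_j=\{x\}$, then $e$ is a threat at $x$; and since $x\in Y_j$, the inner vertices of $e$ were marked at stage $j$. This is impossible, because $e$ has an inner vertex and no vertex of $S$ is marked. So $e$ has two vertices in the same pool.

There are at most $r^2m^{r-1}$ ways to distribute the vertices of an edge among $U_1,\ldots,U_m$ with two in the same set. By (1), for each of them, the probability that the edge is so distributed and is included in $Y$ is at most $(s\nu/(mN))^r$. Hence the expected number of edges in $S$ is at most
$$bN^d\cdot r^2m^{r-1}\Big(\frac{s\nu}{mN}\Big)^r=\frac{br^2s^r}{m}\,\nu\le\nu.$$
This proves (4).

\bigskip
Deleting one vertex from each edge in $S$ leaves a stable set. By (3) and (4),
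$$\alpha(H)\ge(3s/8-1)\nu-O(\nu^{3/4})\ge C\nu$$
when $N$ is large. This proves \ref{determinedagain}.~\bbox

To deduce \ref{main2}, let $T$ be a trivial tight $r$-tree, and let $C\ge1$. By \ref{ends} and \ref{determinedagain}, $R(T,n)\le\lceil(n/C)^{r-1}\rceil$ for all sufficiently large $n$; and $C$ is arbitrary.

\section{Colouring, and what remains}

The {\em chromatic number} of an $r$-graph is the least number of stable sets that cover its vertices. Let $\chi(T,N)$ be the maximum chromatic number of a $T$-free $r$-graph on $N$ vertices. Our results show that it satisfies the same dichotomy:

\begin{thm}\label{colour}
Let $r\ge3$, and let $T$ be a tight $r$-tree. If $T$ is nontrivial then $\chi(T,N)=\Theta(N^{1-1/(r-1)})$, and if $T$ is trivial then $\chi(T,N)=o(N^{1-1/(r-1)})$.
\end{thm}
\Proof
The lower bound follows from \ref{centred}, since $H$ has chromatic number at least $|H|/\alpha(H)$. For the upper bounds, suppose that $\alpha(H)\ge C|H|^{1/d}$ for all $T$-free $H$ with $|H|\ge N_0$. Starting with $N$ vertices, remove maximum stable sets until fewer than $N_0$ vertices remain. For each $M$, at most $2M^{1-1/d}/C$ of the removals start when the number of vertices is in $(M/2,M]$. Summing over $M=N,N/2,N/4,\ldots$, we obtain
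$$\chi(T,N)\le7N^{1-1/d}/C+N_0.$$
By the remark after \ref{peel}, we can always take some $C>0$. If $T$ is trivial, then by \ref{ends} and \ref{determined} we can take $C$ as large as we like. This proves \ref{colour}.~\bbox

The pool sizes in the proof of \ref{determinedagain} grow like a tower in $C$, so the saving in \ref{main2} is very small. We know no trivial tight $r$-tree, with at least two edges and with $r\ge3$, for which the lower bound of \ref{known} has the wrong order. Is $R(T,n)=\Theta(n^{r-1}/\log n)$ for all of them? We cannot decide this even for the $3$-uniform tight path with three edges.

\end{document}
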